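\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\h}{\mathfrak h}
\newcommand{\bNE}{\overline{N\!E}{}}
\newcommand{\NS}{N\!S}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

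\begin{document}

\title{On the cones of cycles of an abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $X$ be a complex abelian variety of dimension $n$, and put
$$
   N^k(X)=\{\text{cycles of codimension $k$ modulo numerical equivalence}\}\otimes\R .
$$
The classes of effective integral cycles form a semi-group $N^k_+(X)$. The closed convex cone that it generates is the \emph{pseudoeffective cone} $\bNE^k(X)$, and the \emph{nef cone} $\Nef^k(X)\subset N^k(X)$ is the dual of $\bNE^{n-k}(X)$. We write $D^k(X)\subset N^k(X)$ for the subspace spanned by products of divisor classes.

For divisors and curves the finiteness properties of these cones are known:
\begin{itemize}
\item Bauer \cite{Bau98} proved that the closed cone of curves, or equivalently $\Nef^1(X)$, is rational polyhedral exactly when $X$ is isogenous to a product of mutually non-isogenous abelian varieties of Picard number one.
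\item Prendergast-Smith \cite{PS12}, extending work of Kawamata \cite{Kaw97}, proved the Morrison--Kawamata cone conjecture for every $X$. Thus the ample cone is always covered by the translates under $\Aut(X)$ of one rational polyhedral cone of nef classes.
\end{itemize}
Much less is known for $2\le k\le n-2$. Debarre, Ein, Lazarsfeld and Voisin \cite{DELV11} computed the cones for powers of an elliptic curve with complex multiplication and for the square of a very general abelian surface, and Rempel \cite{Rem11} studied powers of very general abelian varieties. No description of $\bNE^k(X)$ is available in general.

In this paper we take up both finiteness questions in arbitrary codimension. One notion is needed for the statements. For a simple abelian variety $A$ let $U(A)$ be the identity component of the compact group $\{g\in\End(A)\otimes\R\mid g'g=1\}$, where $g\mapsto g'$ is a Rosati involution. We call $A$ \emph{exceptional} if some real linear combination of Hodge classes on $A$ is fixed by $U(A)$ and is not a polynomial in divisor classes.

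\begin{thmA}
Let $X$ be a complex abelian variety of dimension $n$ and let $1\le k\le n-1$. Consider the conditions:
\begin{itemize}
\item[\rm(ia)] The cone $\bNE^k(X)$ is rational polyhedral.
\item[\rm(ib)] The cone $\Nef^k(X)$ is rational polyhedral.
\item[\rm(ic)] The semi-group $N^k_+(X)$ is finitely generated.
\item[\rm(ii)] $X$ is isogenous to a product $X_1\times\dots\times X_r$ of mutually non-isogenous abelian varieties of Picard number one.
\item[\rm(iii)] $N^k(X)=D^k(X)$.
\end{itemize}
Each of {\rm(ia), (ib), (ic)} implies {\rm(ii)}, and each of them follows from {\rm(ii)} and {\rm(iii)} together. Unless one of the $X_i$ is exceptional, each of them also implies {\rm(iii)}, and so is equivalent to {\rm(ii)} and {\rm(iii)} together.
\end{thmA}

For $k=1$ and $k=n-1$ condition (iii) always holds, and we recover Bauer's theorem. Exceptional factors are rare. By Proposition~\ref{simple}, an exceptional abelian variety of Picard number one has a smaller Hodge group than its endomorphisms and polarization dictate, and its dimension lies in an explicit set
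$$
   \{8,9,10,15,16,20,21,25,27,28,32,35,36,\dots\}
$$
of density zero which contains no prime. In particular the equivalence holds without restriction when all simple factors of $X$ have dimension at most $7$ or prime dimension. Condition (iii) is not a consequence of (ii). A very general fourfold of Weil type has Picard number one, but its Weil classes are algebraic \cite{Mar25}, so that its cone of surfaces is not rational polyhedral.

We say that $\bNE^k(X)$ is \emph{of polyhedral type} if it contains a rational polyhedral cone whose translates under $\Aut(X)$ cover the interior of $\bNE^k(X)$. By a theorem of Looijenga (see \cite{Loo14} and \cite[Theorem 2.5]{PS12}), this amounts to the existence of a rational polyhedral fundamental domain in the convex hull of the rational points of the cone. It is therefore the statement of the cone conjecture in codimension $k$. While it holds for all $X$ when $k=1$, in the intermediate range it adds only three families to those of Theorem~A.

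\begin{thmB}
Let $2\le k\le n-2$. If $\bNE^k(X)$ is of polyhedral type, then one of the following holds:
\begin{itemize}
\item[\rm(1)] $X$ satisfies condition {\rm(ii)} of Theorem A.
\item[\rm(2)] $X$ is isogenous to $S\times Y$, where $S$ is an abelian surface, $Y$ has Picard number one, and $\Hom(S,Y)=0$.
\item[\rm(3)] $X$ is simple of Picard number two, and $k=2$ or $k=n-2$.
\item[\rm(4)] $n=4$, and either $\End(X)\otimes\Q$ is a field containing a real biquadratic field, or $X$ is isogenous to a product of two non-isogenous simple surfaces of Picard number two whose endomorphism algebras contain the same real quadratic field.
\end{itemize}
In each of these cases the condition $N^k(X)=D^k(X)$ is sufficient for $\bNE^k(X)$ to be of polyhedral type. It is also necessary, unless $X$ has an exceptional simple factor.
\end{thmB}

The proofs do not compute the cones. They use the action of the units of $\End(X)\otimes\R$, which appears in \cite{PS12} for divisors and in \cite{DELV11,Rem11} for self-products. For Theorem~B we show that a face which contains a stable class, in the sense of geometric invariant theory, must be invariant under the identity component of this group. This turns out to be very restrictive.

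We do not know whether exceptional factors really have to be excluded in the two theorems. For the analogue of Theorem~A without rationality (Theorem~\ref{real}) they do, if the Hodge conjecture is true; see Example~\ref{ten}.

\medskip
\noindent\textit{Notation and Conventions.}
The ground field is $\C$. We write $T$ for the tangent space of $X$ at the origin and regard cohomology classes as constant forms on $T$. Numerical and homological equivalence agree on $X$ by \cite{Lie68}, so $N^k(X)\subset H^{2k}(X,\R)$. The real span of the rational Hodge classes of all degrees is denoted by $\Hdg(X)$. Isogenies identify all these spaces and cones \cite[Proposition 1.6]{DELV11}. Automorphisms fix the origin. We choose an ample integral class $\theta$ and put $\deg x=x\cdot\theta^{n-k}$ for $x\in N^k(X)$. Throughout, $1\le k\le n-1$.

\section{Products of divisor classes}\label{sect divisors}

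In this section we set up the action of the real endomorphisms and a supply of test classes. We will use three standard facts about pseudoeffective classes.
\begin{itemize}
\item Every class in $\bNE^k(X)$ is a finite sum of forms $i^{k^2}\varphi\wedge\bar\varphi$ with $\varphi\in\Wedge^kT^*$ decomposable \cite[Lemma 1.5]{DELV11}. Hence the pseudoeffective classes of degree at most a given bound form a compact set.
\item Products of pseudoeffective classes are pseudoeffective, since general translates meet properly. In particular pseudoeffective classes are nef.
\item The class $\theta^k$ is an interior point of $\bNE^k(X)$, since every subvariety is a component of a complete intersection.
\end{itemize}

The class $\theta$ is a hermitian metric on $T$. The algebra $R=\End(X)\otimes\R$ acts on $T$, and its Rosati involution is the adjoint for this metric. As an algebra with involution, $R$ is a product of matrix algebras over $\R$, $\C$ or $\HH$, with the conjugate transpose. Sending $f$ to the class $\theta_f$ of the hermitian form $\langle f\cdot,\cdot\rangle$ identifies the self-adjoint elements of $R$ with $N^1(X)$, and the semi-positive ones with $\Nef^1(X)=\bNE^1(X)$. (See \cite[\S21]{Mum70} and \cite[Corollary 3.5, Theorem 4.3]{PS12}.) Rational multiples of isogenies are dense in $R^\times$, so $R^\times$ acts by pullback on $N^k(X)$ and preserves $\bNE^k(X)$ and $\Nef^k(X)$. We denote by $G$ the identity component of $R^\times$.

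Write $X$ up to isogeny as $Z_1\times\dots\times Z_r$, where the $Z_i$ are powers of mutually non-isogenous simple abelian varieties. Then $R=R_1\times\dots\times R_r$ with $R_i=\End(Z_i)\otimes\R$. A \emph{frame} is a decomposition $1=e_1+\dots+e_s$ into orthogonal minimal self-adjoint idempotents of $R$. Every self-adjoint element of $R$ is a real linear combination of the members of some frame. Given a frame we put
$$
   T_j=e_jT,\qquad n_j=\dim_\C T_j,\qquad \theta_j=\theta_{e_j}.
$$
The indices $j$ with $e_j\in R_i$ form the $i$-th \emph{block}. The number $n_j$ is constant on each block. Indeed, by Albert's classification the simple factors of $R_i$ are mutually isomorphic and correspond to the places of a totally real field, over which $H_1(Z_i,\Q)$ is a vector space. Up to renumbering, the blocks and the $n_j$ do not depend on the frame. Condition (ii) of Theorem~A says that every block has just one element.

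Let
$$
   A_k=\Big\{a\in\Z^s\ \Big|\ 0\le a_j\le n_j,\ \sum a_j=k\Big\}.
$$
For $a\in A_k$ put $a^c=(n_j-a_j)_j\in A_{n-k}$ and $\theta^a=\prod\theta_j^{a_j}$. These \emph{monomials} are pseudoeffective, and for $a,b\in A_k$ we have
\begin{equation}\label{dual}
   \theta^a\cdot\theta^{a^c}>0,\qquad \theta^a\cdot\theta^{b^c}=0\quad\text{if }a\ne b .
\end{equation}
In particular they are linearly independent. The \emph{support} of $x\in N^k(X)$ in the given frame is
$$
   \supp x=\{a\in A_k\mid x\cdot\theta^{a^c}\ne0\}.
$$

We call $X$ \emph{elementary} if $R$ is a product of division algebras, or equivalently if $\Nef^1(X)$ is polyhedral. In that case the $Z_i$ are simple, the frame is unique, and the $\theta_j$ are a basis of $N^1(X)$. The self-adjoint elements of $\End(X)\otimes\Q$ then form a product $F$ of totally real fields, and the $e_j$ are the minimal idempotents of $F\otimes\overline\Q$. So the Galois group of $\overline\Q/\Q$ permutes the classes $\theta_j$, with the blocks as its orbits. It therefore acts on $A_k$, and the support of a rational class is Galois stable.

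\begin{lemma}\label{basic}
{\rm(a)} If $N^k(X)$ is spanned by eigenvectors of $G$, then $X$ is elementary.

{\rm(b)} If $X$ is elementary, then the $\theta^a$, $a\in A_k$, are a basis of $D^k(X)$, and they generate the cone $\bNE^k(X)\cap D^k(X)$.

{\rm(c)} If $X$ is elementary and the Galois group fixes every element of $A_k$, then $X$ satisfies condition {\rm(ii)} of Theorem A.
\end{lemma}

\begin{proof}
Observe first that for $j\ne l$ there is an $a\in A_k$ with $a_j\ne a_l$. Indeed, as $1\le k\le n-1$, some element of $A_k$ has $a_j\ge1$ and $a_l\le n_l-1$. If it has $a_j=a_l$, move one unit from $a_j$ to $a_l$. This proves (c), because the Galois group is transitive on each block.

If $X$ is not elementary, we may assume that $e_1$ and $e_2$ lie in the same simple factor of $R$. Then $G$ contains a copy of $\SL_2(\R)$ whose diagonal element $(t,t^{-1})$ multiplies $\theta^a$ by $t^{2(a_1-a_2)}$. So $\SL_2(\R)$ acts non-trivially on $N^k(X)$. Since it has no non-trivial characters, (a) follows. Part (b) is immediate from \eqref{dual}.
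\end{proof}

\section{Invariant classes on simple abelian varieties}

Here we determine where exceptional varieties of Picard number one can occur. We use the following theorem of Deligne \cite[1.3]{Del79} and Serre \cite{Ser79}; see also \cite[\S4]{Pin98}. Let $\h$ be the complexified Lie algebra of the Hodge group of an abelian variety $A$, and let $W$ be an irreducible $\h$-submodule of $H^1(A,\C)$. Then, as a module under the simple factors of $\h$ which act non-trivially on it, $W$ is a tensor product of representations of these kinds: exterior powers of the standard representation of $\mathfrak{sl}_m$, standard representations of $\mathfrak{sp}_m$ or $\mathfrak{so}_m$, and spin or half-spin representations. The way we apply this follows Pink's treatment of the case $\End(A)=\Z$ in \cite{Pin98}.

\begin{proposition}\label{simple}
Let $A$ be an exceptional abelian variety of Picard number one and dimension $g$. Then $g\ge8$, and one of the following holds:
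\begin{itemize}
\item $g=d^t$ for integers $d$ and $t\ge2$;
\item $2g=d^t$ for an integer $d$ and an odd integer $t\ge3$;
\item $g=\binom mj$ with $2\le j\le m-2$.
\end{itemize}
\end{proposition}

\begin{proof}
The algebra $R=\End(A)\otimes\R$ is $\R$, $\C$ or $\HH$. The Lie algebra $\h$ is reductive, its invariants in $H^*(A,\C)$ are $\Hdg(A)\otimes\C$, and its commutant on $H^1(A,\C)$ is $R\otimes\C$. So there is an irreducible $\h$-module $W$ as in the table.
$$
\begin{array}{c|c|c|c|c|c}
 R & H^1(A,\C) & W & \dim W & U(A)_\C & \mathfrak l\\ \hline
 \R & W & \text{symplectic} & 2g & 1 & \mathfrak{sp}(W)\\
 \C & W\oplus W^* & \text{not self-dual} & g & \C^* & \mathfrak{sl}(W)\\
 \HH & W\otimes\C^2 & \text{orthogonal} & g & \SL_2(\C) & \mathfrak{so}(W)
\end{array}
$$
The derived algebra $\h'$ acts faithfully on $W$ and is contained in $\mathfrak l$.

We claim that $\h'\ne\mathfrak l$. The $U(A)$-invariants in $H^{2j}(A,\C)$ are, in the three cases,
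$$
   \Wedge^{2j}W,\qquad \Wedge^jW\otimes\Wedge^jW^*,\qquad \mathbb S_{(2^j)}W,
$$
where $\mathbb S_{(2^j)}$ is the Schur functor of the diagram with two columns of length $j$. By classical invariant theory each of these has a one-dimensional space of $\mathfrak l$-invariants for $0\le j\le g$, necessarily spanned by $\theta^j$. So if $\h'=\mathfrak l$, then $A$ is not exceptional. It follows also that $\h'\ne0$, since otherwise $\dim W=1$ and $\mathfrak l=0$.

Write $W=W_1\otimes\dots\otimes W_t$ according to the simple factors of $\h'$. The circle group defining the Hodge structure has at most two weights on $W$. Hence it has a non-zero component in at most one of these factors. By the minimality of the Hodge group, it has a non-zero component in every $\Q$-simple factor. Thus the Galois group permutes the $t$ factors transitively. It also permutes the irreducible constituents of $H^1(A,\C)$, which are isomorphic to $W$ or $W^*$. So all the $W_i$ have the same dimension $d$ and the same type of duality. In particular $\dim W=d^t$, and $t$ is odd if $R=\R$.

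If $R=\C$, then $W$ is not self-dual even under $\h'$. For otherwise the two weights of the circle on $W$ would have equal multiplicities. The circle would have determinant $1$ on $W$, and so would the Hodge group, as this condition is defined over $\Q$. This would give $\h=\h'$ and $W\cong W^*$, a contradiction. It follows that in all three cases $\h'$ is none of $\mathfrak{sl}(W)$, $\mathfrak{sp}(W)$, $\mathfrak{so}(W)$.

Therefore $t\ge2$, or $W=\Wedge^j\C^m$ with $2\le j\le m-2$, or $W$ is a spin or half-spin representation. In the last case $g$ is a power of $2$. If $\Wedge^j\C^m$ is symplectic, then $m=2j$ with $j$ odd, and $g=\binom{2j-1}{j}$. So it only remains to exclude $g\le7$.

For $R=\C$ or $\HH$ we would have $\dim W=4$ or $6$. In these dimensions the listed representations are the standard ones of $\mathfrak{so}_4$, $\mathfrak{sp}_4$, $\mathfrak{sl}_4$ and $\mathfrak{so}_6$, which have been ruled out. For $R=\R$, the only remaining symplectic representation of dimension at most $14$ is $\C^2\otimes\C^2\otimes\C^2$. This is the case of Mumford's fourfolds, whose Hodge ring is generated by $\theta$ \cite{MZ95}.
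\end{proof}

\section{Classes on products}

A product can carry algebraic classes which do not come from its factors. We show in this section that positivity excludes them in the situations of interest. A cohomology class on $X$ is called \emph{homogeneous} if it lies in a single K\"unneth component $H^{d_1}(Z_1)\otimes\dots\otimes H^{d_r}(Z_r)$. Monomials are homogeneous. So are the eigenvectors of $G$, because $G$ contains the positive scalars of each $R_i$. A related use of positivity to control Hodge types can be found in \cite{DJV13}.

\begin{proposition}\label{kuenneth}
If $N^k(X)$ is spanned by homogeneous pseudoeffective classes, then
$$
   N^k(X)\subset\Hdg(Z_1)\otimes\dots\otimes\Hdg(Z_r).
$$
\end{proposition}

\begin{proof}
Let $x=\sum_\nu i^{k^2}\varphi_\nu\wedge\bar\varphi_\nu$ be pseudoeffective and homogeneous of multidegree $d=(d_1,\dots,d_r)$. Decompose $\varphi_\nu=\sum_b\varphi_{\nu,b}$ by multidegree. The component of $x$ which has type $(b_i,b_i)$ on $Z_i$ for all $i$ is
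$$
   \sum_\nu i^{k^2}\varphi_{\nu,b}\wedge\bar\varphi_{\nu,b}.
$$
It vanishes unless $2b=d$, and it can vanish only if all $\varphi_{\nu,b}$ do. So $x$ has type $(d_i/2,d_i/2)$ on $Z_i$ for every $i$.

Hence $N^k(X)$ is fixed by the unit circle acting on the tangent space of any one factor $Z_i$. Now take a rational class in $N^k(X)$ and contract it with rational homology classes of the other factors. The result is a rational class on $Z_i$ fixed by the circle, so it lies in $\Hdg(Z_i)$. As this holds for every $i$, the assertion follows.
\end{proof}

\begin{corollary}\label{lefschetz}
Suppose that $N^k(X)$ is spanned by homogeneous pseudoeffective classes. Suppose also that each $Z_i$ which is not a surface is simple and not exceptional, and that its group $U(Z_i)$ acts trivially on $N^k(X)$. Then $N^k(X)=D^k(X)$.
\end{corollary}

\begin{proof}
For these $Z_i$ we may replace $\Hdg(Z_i)$ in Proposition~\ref{kuenneth} by its $U(Z_i)$-invariants, and these are polynomials in divisor classes. On a surface all Hodge classes are such polynomials.
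\end{proof}

\section{Faces and automorphisms}

In this section we assume that $2\le k\le n-2$ and that $\bNE^k(X)$ is of polyhedral type. We put $\Gamma=\Aut(X)$. For $x\in\bNE^k(X)$ let $\Phi(x)$ be the smallest face of $\bNE^k(X)$ containing $x$. A nef class vanishes on $x$ if and only if it vanishes on $\Phi(x)$, so $\supp x$ depends only on $\Phi(x)$.

Our first step carries the covering property from the interior of the cone to its boundary. The proof is modelled on the Dirichlet domains of \cite{Loo14}.

\begin{lemma}\label{reduction}
There is a rational polyhedral cone $\Pi\subset\bNE^k(X)$ which meets the closure of every $\Gamma$-orbit in $\bNE^k(X)$.
\end{lemma}

\begin{proof}
Let $\Pi_0\subset\bNE^k(X)$ be a cone whose translates cover the interior, generated by integral classes $v_1,\dots,v_N$. The vectors $(\deg\gamma^*v_1,\dots,\deg\gamma^*v_N)$, $\gamma\in\Gamma$, have non-negative integer entries. By Dickson's lemma there are $\delta_1,\dots,\delta_l\in\Gamma$ such that each of these vectors dominates the vector of some $\delta_\nu$. So on the orbit of a class $y\in\Pi_0$ the degree attains its minimum at one of the $\delta_\nu^*y$. The cone $\Pi=\sum_\nu\delta_\nu^*\Pi_0$ therefore contains a point of minimal degree from each orbit in the interior.

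Let now $x\in\bNE^k(X)$ and $\mu=\inf_\gamma\deg\gamma^*x$. Put $x_m=x+\theta^k/m$, and choose $\gamma_m$ such that $\gamma_m^*x_m$ lies in $\Pi$ and has minimal degree in its orbit. For every $\gamma\in\Gamma$,
$$
   \mu\le\deg\gamma_m^*x\le\deg\gamma_m^*x_m\le\deg\gamma^*x_m ,
$$
and the right-hand side tends to $\deg\gamma^*x$. So both middle terms tend to $\mu$. It follows that $\gamma_m^*\theta^k/m\to0$, and that a subsequence of $\gamma_m^*x$ converges to a point of $\Pi$.
\end{proof}

We fix such a cone $\Pi$. The face $\Phi(y)$ is constant as $y$ runs through the relative interior of a face of $\Pi$. Hence only finitely many faces $\Phi(y)$ with $y\in\Pi$ occur, and each of them has a rational point in its relative interior.

Let $G^1\subset R^\times$ be the normal subgroup of elements whose determinant on the tangent space of each $Z_i$ has absolute value $1$. It contains $\Gamma$ as a discrete subgroup. Following Kempf and Ness \cite{KN79}, we call $x\in\bNE^k(X)$ \emph{stable} if the function $g\mapsto\deg g^*x$ is proper on $G^1$.

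\begin{proposition}\label{stable}
If $x$ is stable, then $\Phi(x)$ is invariant under $G$ and has a rational point in its relative interior.
\end{proposition}

\begin{proof}
For $h\in G$ the class $h^*x$ is stable as well. Indeed $g^*h^*x=h^*(hgh^{-1})^*x$, and $h^*$ changes the degrees of pseudoeffective classes by bounded factors. The $\Gamma$-orbit of a stable class is closed, so it meets $\Pi$. Taking $h=1$ gives the rational point. Moreover the faces $h^*\Phi(x)=\Phi(h^*x)$ form a countable set. Their linear spans form a connected subset of a Grassmannian, which must then be a single point.
\end{proof}

We next give a numerical test for stability. A vector $\lambda\in\R^s$ is \emph{balanced} if its entries sum to zero on each block. Then also $\sum n_j\lambda_j=0$. If $\lambda\ne0$ is balanced, then $\langle\lambda,a\rangle>0$ for at least one $a\in A_k$: list each $\lambda_j$ with multiplicity $n_j$ and select the $k$ largest entries.

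\begin{lemma}\label{criterion}
Let $x\in\bNE^k(X)$. Suppose that for every frame and every balanced $\lambda\ne0$ there is an $a\in\supp x$ with $\langle\lambda,a\rangle>0$. Then $x$ is stable.
\end{lemma}

\begin{proof}
Write $g\in G^1$ as $\exp(h)u$ with $u$ unitary and $h$ self-adjoint. Then $h$ lies in the vector space $\mathfrak p$ of self-adjoint elements having trace zero on each $Z_i$, so $h=\sum\lambda_je_j$ for some frame and some balanced $\lambda$. Since $u^*\theta=\theta$, the degree of $g^*x$ equals $f(h):=\deg\exp(h)^*x$. Now
$$
   f(th)=x\cdot\Big(\sum_j e^{-2t\lambda_j}\theta_j\Big)^{n-k}
        =\sum_{a\in A_k}c_a\,(x\cdot\theta^{a^c})\,e^{2t\langle\lambda,a\rangle}
$$
with multinomial coefficients $c_a>0$. So $f$ is convex and unbounded along every ray of $\mathfrak p$ from the origin.

For a unit vector $h\in\mathfrak p$ choose $t_0>0$ with $f(t_0h)>f(0)+1$. By continuity and convexity, $f(t\tilde h)\ge f(0)+t/t_0$ for all $t\ge t_0$ and all $\tilde h$ near $h$. The unit sphere being compact, $f$ is proper on $\mathfrak p$.
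\end{proof}

Call the pair $(X,k)$ \emph{special} if there is a balanced $\lambda$ such that $\langle\lambda,a\rangle>0$ for exactly one $a\in A_k$.

\begin{proposition}\label{rays}
Every exposed ray of $\Nef^{n-k}(X)$ is spanned by an eigenvector of $G$ or by a monomial in some frame. If $(X,k)$ is not special, every exposed ray is spanned by an eigenvector.
\end{proposition}

\begin{proof}
Let $\xi$ span an exposed ray. There is then an $x\in\bNE^k(X)$ such that the nef classes vanishing on $x$ are exactly the non-negative multiples of $\xi$. If $x$ is stable, then $G$ preserves $\Phi(x)$ by Proposition~\ref{stable}, and so it preserves the ray of $\xi$.

Otherwise Lemma~\ref{criterion} gives a frame and a balanced $\lambda\ne0$ such that $x\cdot\theta^{a^c}=0$ whenever $\langle\lambda,a\rangle>0$. These monomials $\theta^{a^c}$ are nef and linearly independent, and there is at least one of them. So there is exactly one, it spans the ray of $\xi$, and $(X,k)$ is special.
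\end{proof}

The special pairs are found by a counting argument.

\begin{lemma}\label{special}
If $(X,k)$ is special, then after renumbering one of the following holds:
\begin{itemize}
\item[\rm(a)] $s=3$, the blocks are $\{1,2\}$ and $\{3\}$, and $n_1=n_2=1$.
\item[\rm(b)] $s=2$, there is one block, and $k=2$ or $k=n-2$.
\item[\rm(c)] $s=n=4$, and there is one block or there are two blocks of size two.
\end{itemize}
\end{lemma}

\begin{proof}
List each $\lambda_j$ in $n_j$ consecutive positions, so as to obtain a sequence $\ell_1\ge\dots\ge\ell_n$ with sum zero. Then $M=\ell_1+\dots+\ell_k$ is positive, and
\begin{equation}\label{count}
   nM=\sum_{p\le k<q}(\ell_p-\ell_q).
\end{equation}
If positions $p\le k<q$ belong to different indices $j$, then replacing $p$ by $q$ in the selection $\{1,\dots,k\}$ gives a different element of $A_k$. Its pairing with $\lambda$ is not positive, so $\ell_p-\ell_q\ge M$.

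Suppose first that positions $k$ and $k+1$ belong to different indices. Then \eqref{count} gives $n\ge k(n-k)$. So $n=4$, $k=2$, and all four differences equal $M$. The sequence is then $\frac M2(1,1,-1,-1)$. Since $\lambda$ is balanced, we are in case (b) or (c).

Suppose now that both positions belong to the same index $j$. Let $u$ and $w$ be the numbers of positions before and after those of $j$. They are not both zero, and \eqref{count} gives
$$
   nM=(n-k)\sum_{p\le k}(\ell_p-\lambda_j)+k\sum_{q>k}(\lambda_j-\ell_q)\ge\big((n-k)u+kw\big)M .
$$
If $u,w\ge1$, then $u=w=1$ and equality holds. The sequence is $(M,0,\dots,0,-M)$ and $n_j=n-2\ge2$, which is case (a). If $w=0$, then $\lambda_j<0$, so the block of $j$ contains a second index. Hence $u=n-n_j\ge n/2$. The inequality then forces $n-k=2$ and $u=n/2$, which is case (b). The case $u=0$ is symmetric and gives (b) with $k=2$.
\end{proof}

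Cases (b) and (c) require a closer look.

\begin{lemma}\label{caseb}
In case {\rm(b)} of Lemma \ref{special}, $X$ is elementary.
\end{lemma}

\begin{proof}
Otherwise $R$ is an algebra of $2\times2$ matrices. Put $m=n/2\ge2$. The set $A_k$ consists of three elements $a^+,a^0,a^-$, distinguished by the sign of $a_1-a_2$. Fix a frame and consider
$$
   x=\theta^{a^+}+\theta^{a^-}.
$$
For any minimal self-adjoint idempotents $e$ and $f$ we have $fef=c(e,f)f$ with a real number $c(e,f)\ge0$, and therefore
$$
   \theta_e^2\cdot\theta_{1-f}^m\theta_f^{m-2}=c(e,f)^2\,\theta_{1-f}^m\theta_f^m .
$$
Also $c(e,f)+c(1-e,f)=c(e,f)+c(e,1-f)=1$. It follows, both for $k=2$ and for $k=n-2$, that the support of $x$ in any frame contains $a^+$ and $a^-$. So $x$ is stable by Lemma~\ref{criterion}, and $\Phi(x)$ is $G$-invariant.

The nef class $\xi=\theta^{(a^0)^c}$ vanishes on $x$, hence so does $g^*\xi$ for every $g\in G$. Choose orthonormal coordinates $z_1,\dots,z_m$ on $T_1$, and transport them to coordinates $w_1,\dots,w_m$ on $T_2$ by a matrix unit of $R$. Let $g$ be the rotation through $\pi/4$. Then $g^*\theta_1$ and $g^*\theta_2$ are the two classes
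$$
   \eta_\pm=\frac i2\sum_l(dz_l\pm dw_l)\wedge(d\bar z_l\pm d\bar w_l).
$$
For $k=n-2$ we get
$$
   x\cdot g^*\xi\ge\theta_1^m\theta_2^{m-2}\eta_+\eta_-=\tfrac14\theta_1^m\theta_2^m>0 .
$$
For $k=2$ we get $x\cdot g^*\xi\ge\theta_1^2\eta_+^{m-1}\eta_-^{m-1}$. This is positive too, because the forms $dz_1$, $dz_2$, $dz_l+dw_l$ ($l\ne1$) and $dz_l-dw_l$ ($l\ne2$) are a basis of $T^*$. In both cases we have a contradiction.
\end{proof}

\begin{lemma}\label{casec}
In case {\rm(c)} of Lemma \ref{special}, $X$ is elementary, and the Galois group acts on $\{1,2,3,4\}$ through the Klein four-group of double transpositions.
\end{lemma}

\begin{proof}
Here $k=2$ and all $T_j$ are lines. Number a frame arbitrarily and apply Lemma~\ref{reduction} to $\theta_1\theta_3+\theta_2\theta_4$. After passing to a subsequence we obtain $\gamma_m\in\Gamma$ such that the limits
$$
   u=\lim\gamma_m^*(\theta_1\theta_3),\qquad v=\lim\gamma_m^*(\theta_2\theta_4)
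$$
exist and $u+v\in\Pi$. We can write $u=\varphi\wedge\bar\varphi$ and $v=\psi\wedge\bar\psi$ with decomposable $\varphi,\psi\in\Wedge^2T^*$. Since $\Gamma$ preserves the intersection form, $u\cdot v>0$, that is, $\varphi\wedge\psi\ne0$.

A class in $\Phi(u+v)$ is a sum of forms $\chi\wedge\bar\chi$ with $\chi$ decomposable. It is dominated by a multiple of $u+v$, so each $\chi$ lies in the span of $\varphi$ and $\psi$. As $\chi\wedge\chi=0$, each $\chi$ is a multiple of $\varphi$ or of $\psi$. Thus $\Phi(u+v)$ is the cone generated by $u$ and $v$. Let $y$ be a rational point in its relative interior.

If $X$ is elementary, then $u$ and $v$ are positive multiples of $\theta_1\theta_3$ and $\theta_2\theta_4$. The support of $y$ is Galois stable, so the Galois group preserves the partition $\{1,3\}\cup\{2,4\}$. The numbering was arbitrary, so all three partitions into pairs are preserved. This is the assertion on the Galois group.

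Suppose then that $X$ is not elementary, and number the frame so that $e_1$ and $e_2$ lie in the same simple factor of $R$. Let $P$ be the span of the rational points of $\Phi(y)$, and let $d\in\{1,2\}$ be its dimension. The intersection form is non-degenerate on $P$, because $u^2=v^2=0$ and $u\cdot v>0$. We claim that $P$ is $G$-invariant.

For rational $g\in G$ the class $g^*y$ is rational. Its $\Gamma$-orbit is therefore closed and meets $\Pi$. So the subspaces $g^*P$, for $g$ rational, fall into finitely many $\Gamma$-orbits. Let $q$ be the quadratic form on $\Wedge^dN^2(X)$ induced by the intersection form, and let $p_g$ be a primitive lattice vector on the line $\Wedge^dg^*P$. Then $q(p_g)$ takes only finitely many values. For $g$ near $1$ this line is close to the non-isotropic line $\Wedge^dP$, so $p_g$ stays bounded and has only finitely many possible values. Hence $g^*P=P$ for all rational $g$ sufficiently near $1$. The claim follows, since the rational points are dense in the connected group $G$.

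For $g$ near $1$ the class $g^*y$ now lies in the relative interior of $\Phi(y)$. So $G$ preserves this face and each of its two edges. The plane $\ker\varphi\subset T$ is therefore an $R$-submodule. Let $T'$ be the summand of $T$ which belongs to the simple factor containing $e_1$ and $e_2$. It has no non-zero proper complex $R$-submodule, so $T'\ne T$. The block structure then gives $T'=T_1\oplus T_2$. But $\ker\varphi$ is the limit of the planes $\gamma_m^{-1}(T_2\oplus T_4)$, each of which meets both $T_1\oplus T_2$ and $T_3\oplus T_4$ in a line. So $\ker\varphi\cap T'$ is an $R$-invariant line, a contradiction.
\end{proof}

\section{The pseudoeffective and nef cones of an abelian variety}

We can now prove the results of the introduction. We begin with a version of Theorem~A in which rationality plays no role.

\begin{theorem}\label{real}
Suppose that $\bNE^k(X)$ has at most countably many extremal rays. Then these rays are fixed by $G$, and $\Nef^1(X)$ is polyhedral. If $X$ has no exceptional simple factor, then moreover $N^k(X)=D^k(X)$ and $\bNE^k(X)$ is simplicial.
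\end{theorem}

\begin{proof}
The connected group $G$ permutes the extremal rays, so it fixes each of them. They span $N^k(X)$, so $X$ is elementary by Lemma~\ref{basic}(a). The rays are homogeneous, and the compact connected groups $U(Z_i)\subset G$ fix them pointwise. The last assertion now follows from Corollary~\ref{lefschetz} and Lemma~\ref{basic}(b).
\end{proof}

\begin{proof}[Proof of Theorem A]
Assume (ia). By Theorem~\ref{real}, $X$ is elementary and $N^k(X)$ is spanned by rational eigenvectors of $G$. If $a$ is in the support of such an eigenvector, then $\sum t_je_j\in G$ acts on it by $\prod t_j^{2a_j}$. So the support consists of $a$ alone, and $a$ is Galois invariant. Every $a\in A_k$ arises in this way, so (ii) holds by Lemma~\ref{basic}(c). If no $X_i$ is exceptional, then (iii) holds by Theorem~\ref{real}.

Clearly (ic) implies (ia). Assume next (ii) and (iii). The classes $\theta_j$ are then pullbacks of ample rational classes on the $X_j$. By Lemma~\ref{basic}(b), $\bNE^k(X)$ is generated by finitely many effective integral classes, namely suitable multiples of the monomials. Let $\Sigma$ be the semi-group they generate. The lattice points of the cone form a finite union of translates of $\Sigma$, and $N^k_+(X)$ is a subset of this union which is stable under addition of $\Sigma$. By Dickson's lemma it is itself a finite union of translates of $\Sigma$. So (ic) holds, and with it (ia).

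Finally, (ib) in codimension $k$ is equivalent to (ia) in codimension $n-k$. In the presence of (ii), condition (iii) is unchanged when $k$ is replaced by $n-k$, because $\dim N^k(X)=\dim N^{n-k}(X)$ and $\#A_k=\#A_{n-k}$. This gives the assertions about (ib).
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $\bNE^k(X)$ is of polyhedral type. The cone $\Nef^{n-k}(X)$ is the closed convex hull of its exposed rays \cite[\S18]{Roc70}, so these rays span $N^{n-k}(X)$.

If $(X,k)$ is not special, then $X$ is elementary by Proposition~\ref{rays} and Lemma~\ref{basic}(a). For $b\in A_k$ the class $\sum_{a\ne b}\theta^a$ is then stable by Lemma~\ref{criterion}. By Proposition~\ref{stable} its support $A_k\setminus\{b\}$ is also the support of a rational class. So every $b$ is Galois invariant, and Lemma~\ref{basic}(c) puts us in case (1).

If $(X,k)$ is special, we apply Lemma~\ref{special}. Case (a) gives (2). Case (b) gives (3), by Lemma~\ref{caseb}. In case (c), $X$ is elementary by Lemma~\ref{casec}, and $R$ is commutative because the $T_j$ are lines. By the same lemma, $F$ is a biquadratic field or a product of two copies of one quadratic field. This gives (4).

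Next we show that $N^k(X)=D^k(X)$ if there is no exceptional factor. By Proposition~\ref{rays} the exposed rays of $\Nef^{n-k}(X)$ are homogeneous. The K\"unneth projectors preserve algebraic classes, being linear combinations of pullbacks by elements of $G$. So they preserve $\Nef^{n-k}(X)$, and by duality they preserve $\bNE^k(X)$. Hence $N^k(X)$ is spanned by homogeneous pseudoeffective classes. In cases (1)--(4), each $Z_i$ which is not a surface is simple and elementary. The group $U(Z_i)$ then fixes all divisor classes, and it fixes all eigenvectors of $G$. By Proposition~\ref{rays} it acts trivially on $N^{n-k}(X)$, hence on $N^k(X)$. So Corollary~\ref{lefschetz} applies.

Conversely, assume that $N^k(X)=D^k(X)$. Case (1) is covered by Theorem~A. In case (2) let $\eta$ be an ample class on $Y$ and $p$ the class of a point on $S$. Testing against products of nef divisors gives
$$
   \bNE^k(X)=\R_{\ge0}\,\eta^k\ \oplus\ \Nef^1(S)\,\eta^{k-1}\ \oplus\ \R_{\ge0}\,p\,\eta^{k-2}.
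$$
By \cite{Kaw97,PS12} there is a rational polyhedral cone in $\Nef^1(S)$ whose translates under $\Aut(S)$ cover the ample cone. Replacing it by a sum of finitely many translates, we get the same for any subgroup of finite index. Such a subgroup, acting trivially on $Y$, is contained in $\Aut(X)$. Adding the two outer rays yields the required cone.

In cases (3) and (4), $X$ is elementary and $\bNE^k(X)$ is generated by the monomials. The Galois orbits in $A_k$ have one or two elements. With a suitable numbering, the orbits $\{a,a'\}$ of size two and the balanced vectors are as follows; in case (4) we write $jl$ for the exponent of $\theta_j\theta_l$.
$$
\begin{array}{l|l|l}
 \text{case} & \text{orbits of size two} & \text{balanced }\lambda\\ \hline
 (3) & \{a^+,a^-\} & (t,-t)\\
 (4),\ X\text{ simple} & \{12,34\},\ \{13,24\},\ \{14,23\} & \lambda_1+\dots+\lambda_4=0\\
 (4),\ X\text{ not simple} & \{13,24\},\ \{14,23\} & (t,-t,t',-t')
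\end{array}
$$
In each row the linear forms $\langle\lambda,a-a'\rangle$ are a system of coordinates on the space of balanced vectors.

The group $\Aut(X)$ contains a subgroup of finite index of the units of the ring of integers of $F$. By Dirichlet's unit theorem, the vectors $\lambda=(\log|\varepsilon_j|)_j$, for $\varepsilon=\sum\varepsilon_je_j$ in this subgroup, form a lattice in the space of balanced vectors. Such a unit multiplies $\theta^a$ by $e^{2\langle\lambda,a\rangle}$. So there is a constant $c>1$ such that every interior class can be moved into the region
$$
   \Big\{\sum t_a\theta^a\ \Big|\ t_a>0,\quad c^{-1}\le t_a/t_{a'}\le c\ \text{ for every orbit }\{a,a'\}\Big\}.
$$
The monomials of each orbit span a line or a plane defined over $\Q$. In each of these planes the sector $c^{-1}\le t_a/t_{a'}\le c$ lies in a cone generated by two rational points of the open quadrant. The sum of these cones and of the rays of the Galois invariant monomials is a rational polyhedral subcone of $\bNE^k(X)$ containing the region. This completes the proof.
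\end{proof}

We end with an example which shows the difficulty presented by exceptional factors.

\begin{example}\label{ten}
Let $K$ be an imaginary quadratic field and $V$ a hermitian space of signature $(4,1)$ over $K$. A negative line $V_-$ in $V\otimes_\Q\R\cong\C^5$, with orthogonal complement $V_+$, gives a decomposition
$$
   (\Wedge^2_KV)\otimes_\Q\R=\Wedge^2V_+\oplus(V_+\otimes V_-)
$$
into a positive and a negative subspace. Take multiplication by $i$ on the first summand and by $-i$ on the second as a new complex structure. Dividing by a lattice in $\Wedge^2_KV$ gives an abelian variety $A$ of dimension $10$, polarized by a multiple of the imaginary part of the hermitian form.

The complex structure is induced by the element of $\mathfrak u(4,1)$ which acts by $i/2$ on $V_+$ and by $-3i/2$ on $V_-$. This element is neither central nor of trace zero, so its conjugates span $\mathfrak u(4,1)$. For very general $V_-$ it therefore lies in no proper rational subspace of $\mathfrak u(4,1)$, and the complexified Hodge Lie algebra is $\mathfrak{gl}_5$. Then $\End(A)\otimes\Q=K$, the Picard number is one, and the complexified space of Hodge classes of codimension $k$ is $\End_{\GL_5}(\Wedge^k\Wedge^2\C^5)$.

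The representation $\Wedge^k\Wedge^2\C^5$ is multiplicity free, with one summand for each partition of $k$ into distinct parts of size at most $4$ \cite[I.5, Example 9]{Mac95}. So for $k=0,\dots,10$ the spaces of Hodge classes have dimensions
$$
   1,\ 1,\ 1,\ 2,\ 2,\ 2,\ 2,\ 2,\ 1,\ 1,\ 1 .
$$
All these classes are fixed by $U(A)$, so $A$ is exceptional. Every cone $\bNE^k(A)$ has dimension at most two and is therefore polyhedral. If the Hodge conjecture holds for $A$, then $N^k(A)\ne D^k(A)$ for $3\le k\le7$, and the hypothesis on exceptional factors cannot be omitted from Theorem~\ref{real}. To omit it from Theorem~A, one would then have to prove that each of these five plane cones has an irrational edge. We have not been able to decide this.
\end{example}

\end{document}
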